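\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\xv}{\mathbf{x}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dbar}{\langle d\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Threshold Theorem for Networked SIS Epidemics
and a Formula for Equilibrium Vaccination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the vaccination game of Hota and Sundaram for
Susceptible-Infected-Susceptible (SIS) epidemics under the degree-based
mean-field approximation. Their main theorem says that the epidemic dies out
when a reproduction number is at most one, and otherwise converges to a unique,
locally exponentially stable endemic state. We give a short, self-contained
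proof. One change of variables, valid on both sides of the threshold, writes the
dynamics as averaging plus logistic growth. The largest and smallest coordinates
then satisfy scalar logistic inequalities, and integrating these gives every
stability assertion, with explicit global rates. The proof needs no matrix
theory, invariance principle, theory of monotone systems, or linearization. We
also obtain a closed formula for the Nash equilibrium of the game. It shows that
the equilibrium is unique and has a threshold form, and it determines the effect
of misperceived probabilities.
\end{abstract}

\section{Introduction}

Whether an infection persists in a network depends on who is in contact with
whom, and on who chooses to be protected. The degree-based mean-field (DBMF)
approximation of SIS epidemics \cite{psv} captures the first factor with one
differential equation for each degree. Hota and Sundaram \cite{hs} added the
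second by letting nodes decide whether to vaccinate on the basis of a perceived
infection probability; see \cite{la,traj} for related games. Their analysis
rests on a threshold theorem \cite[Theorem~1]{hs}, which describes the long-run
behavior of the epidemic for any given vaccination decisions.

The proof in \cite{hs} identifies the DBMF equations with a multi-group SIS
model and invokes the stability theory of that model. This theory goes back to
Lajmanovich and Yorke \cite{ly}, and has modern treatments in
\cite{fall,kbg,mei,liu}. It uses Perron--Frobenius theory, a fixed point
argument, and different Lyapunov functions below and above the threshold. For
the DBMF model without vaccination, d'Onofrio \cite{don} made the same
reduction, and Wang and Dai \cite{wd} gave a direct proof by monotone iteration.
Other routes to global convergence use comparison theorems for monotone systems
\cite{smith} or Volterra-type Lyapunov functions \cite{gls,chen}.

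The arguments closest to ours follow the extreme ratios of the state $p$ to the
endemic state $p^*$, an idea that we take from \cite{ly,fall,liu,cvb}. In the
form given in \cite{liu,cvb}, one studies $\max_d|p_d/p_d^*-1|$. This quantity
decreases at a rate proportional to the current infection level, so a further
step must keep trajectories away from zero. It is also undefined when there is
no endemic state, so extinction requires a proof of its own.

In this paper, we obtain extinction, persistence, convergence and exponential
stability from a single computation. We use a rescaling of $p$ that makes sense
whether or not an endemic state exists. It turns each equation into an averaging
term plus a logistic term. As in consensus problems \cite{moreau}, averaging
cannot raise the largest coordinate or lower the smallest, so it can be
discarded. What remains is a logistic inequality, which becomes linear on taking
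reciprocals. In particular, the \emph{inverted} error $\max_d|p_d^*/p_d-1|$
decays at a fixed exponential rate from every positive initial condition. The
proof applies as it stands when some degree classes are fully vaccinated. In
that case the associated contact matrix is reducible, and the basin of
attraction stated in \cite{hs} needs a small correction
(Remark~\ref{rem:basin}).

We then turn to the main conclusions of \cite{hs} on the game: there is a unique
equilibrium, it has a threshold form, and probability weighting lowers
vaccination when vaccines are costly and raises it when they are cheap. We
derive all three from an explicit formula. The further results of \cite{hs} on
power-law networks and social optima are not treated here.

\section{Probability Weighting}

In prospect theory \cite{kt}, a probability $z$ is perceived as $w(z)$ for a
weighting function $w$. We need only the following property.

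\begin{assumption}\label{ass:w}
The function $w:[0,1]\to[0,1]$ is continuous and strictly increasing, and it
fixes $0$ and $1$.
\end{assumption}

This covers the inverse S-shaped functions considered in \cite{hs}. It also
covers $w(z)=z$, for which the players are called \emph{true expectation
minimizers}.

\section{The Vaccination Game}

We recall the model of \cite{hs} and then state the threshold theorem.

\subsection{Populations and social states}

Let $\DD$ be a finite set of positive integers, the degrees present in the
network. The nodes of degree $d$ have mass $m_d>0$, with $\sum_d m_d=1$, and the
mean degree is $\dbar:=\sum_d d\,m_d$. All degree indices range over $\DD$. A
\emph{social state} is a vector $\xv=(x_d)$ with $0\le x_d\le m_d$, where $x_d$
is the mass of unprotected nodes of degree $d$. The other nodes are vaccinated
and cannot be infected.

\subsection{Epidemic dynamics and the threshold theorem}

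Fix a social state $\xv$ and a curing rate $\delta>0$, and put
$\hat q_d:=d\,x_d/\dbar$. In the DBMF approximation, the infection probability
$p_d(t)$ of an unprotected node of degree $d$ satisfies
\begin{equation}\label{eq:dbmf}
\dot p_d=-\delta p_d+(1-p_d)\,d\,\theta,\qquad
\theta:=\sum_i\hat q_i\,p_i,
\end{equation}
with $p(0)\in[0,1]^{\DD}$. Stability is understood relative to this cube. For
$u\ge0$, define
\[
H(u):=\sum_i\frac{i\,\hat q_i}{\delta+iu},\qquad
R:=H(0)=\sum_i\frac{i^2x_i}{\delta\dbar}.
\]

The steady states are found by the usual self-consistency calculation
\cite{psv}. A vector $p$ is a steady state exactly when
$p_d=du/(\delta+du)$ for all $d$, for some $u\ge 0$ with $u=uH(u)$. Unless it
vanishes identically, $H$ is continuous and decreases strictly to $0$. Hence
$H(u)=1$ has exactly one positive root if $R>1$, and none if $R\le1$. Let
$v=v(\xv)$ be this root if $R>1$, and let $v=0$ otherwise. The steady states are
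therefore $0$ and the vector $p^*$ given by
\begin{equation}\label{eq:pstar}
p_d^*:=\frac{dv}{\delta+dv},
\end{equation}
and the two coincide exactly when $R\le1$. The monotonicity of $H$ also gives
\begin{equation}\label{eq:sign}
\operatorname{sgn}(v-u)=\operatorname{sgn}(H(u)-1)\qquad\text{for } u>0.
\end{equation}

The following is \cite[Theorem~1]{hs}, with explicit rates added.

\begin{theorem}\label{thm:main}
For every social state, the dynamics \eqref{eq:dbmf} have the following
properties.
\begin{enumerate}
\item If $R\le1$, then $0$ is the only steady state, and it is globally
asymptotically stable. With $a(t):=\max_d p_d(t)/d$,
\begin{equation}\label{eq:sub}
a(t)\le\frac{a(0)}{1+\delta a(0)\,t}.
\end{equation}
\item If $R>1$, then $0$ is unstable, and the only other steady state is the
\emph{endemic state} $p^*$, whose entries are all positive. It is locally
exponentially stable, and $p(t)\to p^*$ if and only if $\theta(0)>0$. If all
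entries of $p(0)$ are positive, then
\begin{equation}\label{eq:super}
\max_d\Big|\frac{p_d^*}{p_d(t)}-1\Big|
\le e^{-vt}\max_d\Big|\frac{p_d^*}{p_d(0)}-1\Big|.
\end{equation}
\end{enumerate}
\end{theorem}

The assertions about steady states were established above, and the rest is
proved in the Appendix. The idea is that $y_d:=(\delta+dv)p_d/d$ obeys
\[
\dot y_d=b_d(\theta-y_d)+d\,y_d(v-y_d),\qquad b_d\ge0.
\]
The first term moves $y_d$ toward a weighted average of the coordinates, and the
second moves it toward $v$.

\begin{remark}\label{rem:basin}
In \cite{hs}, convergence to $p^*$ is asserted for every $p(0)\ne0$. If all
$x_d$ are positive, this is the same as our condition $\theta(0)>0$. In general,
$\theta(0)>0$ says that a positive mass of nodes is initially infected, and it
cannot be weakened. For example, let $\DD=\{1,2\}$, $m_1=m_2=\frac12$,
$\delta=\frac16$ and $\xv=(\frac12,0)$. Then $R=2$, but $p(t)=(0,e^{-\delta t})$
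solves \eqref{eq:dbmf} and tends to $0$. Such exceptional initial conditions
place infection only in classes that contain no unprotected nodes.
\end{remark}

\section{A Formula for the Pure Nash Equilibrium}

We now let the nodes choose the social state. Vaccination costs $c\in(0,1)$. An
unprotected node of degree $d$ incurs the cost $w(p_d^*)$, with $p_d^*$ given by
\eqref{eq:pstar} for $v=v(\xv)$.

\begin{definition}
A social state $\xv$ is a \emph{pure Nash equilibrium} (PNE) if, for every $d$,
$x_d>0$ implies $w(p^*_d)\le c$, and $x_d<m_d$ implies $w(p^*_d)\ge c$. It is a
\emph{threshold state} if $x_d>0$ implies $x_j=m_j$ for all $j<d$.
\end{definition}

The cost and the weighting function enter only through
\begin{equation}\label{eq:tau}
\tau:=\frac{\delta\,w^{-1}(c)}{1-w^{-1}(c)}\in(0,\infty).
\end{equation}
Indeed, $w(p_d^*)-c$ has the sign of $dv-\tau$. By \eqref{eq:sign} with
$u=\tau/d$, this is also the sign of
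\begin{equation}\label{eq:G}
G_d(\xv):=\sum_i\frac{i^2x_i}{\delta+i\tau/d}-\dbar.
\end{equation}
Since $G_d$ is affine in $\xv$, the equilibrium conditions can be solved
explicitly. Set
\begin{equation}\label{eq:B}
B_d:=\frac{\delta+\tau}{d^2}
\Big(\dbar-\sum_{i<d}\frac{i^2m_i}{\delta+i\tau/d}\Big).
\end{equation}

\begin{proposition}\label{prop:pne}
Under Assumption~\ref{ass:w}, the game has exactly one PNE. It is a threshold
state, and it is given by
\begin{equation}\label{eq:pne}
x_d^*=\min\{m_d,\max\{0,B_d\}\},\qquad d\in\DD.
\end{equation}
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:G} and \eqref{eq:B},
\begin{align}
G_d(\xv)={}&\frac{d^2(x_d-B_d)}{\delta+\tau}
-\sum_{i<d}\frac{i^2(m_i-x_i)}{\delta+i\tau/d}\nonumber\\
&+\sum_{i>d}\frac{i^2x_i}{\delta+i\tau/d}.\label{eq:split}
\end{align}
Both sums are nonnegative. At a threshold state, the first vanishes if $x_d>0$,
and the second vanishes if $x_d<m_d$.

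\noindent\textbf{Uniqueness.} Let $\xv$ be a PNE. If $x_d>0$, then $dv\le\tau$.
For $j<d$ we then have $jv<\tau$, and so $x_j=m_j$. Thus $\xv$ is a threshold
state. By \eqref{eq:split}, $x_d>0$ implies $x_d\le B_d$, and $x_d<m_d$ implies
$x_d\ge B_d$. These two implications force $x_d=x_d^*$.

\noindent\textbf{Existence.} Suppose that $x_d^*>0$ and $j<d$. Since $B_d>0$,
\[
\sum_{i\le j}\frac{i^2m_i}{\delta+i\tau/j}
\le\sum_{i<d}\frac{i^2m_i}{\delta+i\tau/d}<\dbar,
\]
which gives $B_j>m_j$. Thus $\xv^*$ is a threshold state.

Let $k$ be the largest degree with $x_k^*>0$; it exists because $B_d>0$ for the
smallest degree. At $d=k$ both sums in \eqref{eq:split} vanish and
$x_k^*\le B_k$, so $kv(\xv^*)\le\tau$. Hence $dv(\xv^*)\le\tau$ whenever
$x_d^*>0$. If some nodes vaccinate, let $\ell$ be the smallest degree with
$x_\ell^*<m_\ell$. At $d=\ell$ both sums vanish and $x_\ell^*\ge B_\ell$, so
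$\ell v(\xv^*)\ge\tau$. Hence $dv(\xv^*)\ge\tau$ whenever $x_d^*<m_d$. Therefore
$\xv^*$ is a PNE.
\end{IEEEproof}

This recovers the existence, threshold and uniqueness results of
\cite[Section~IV]{hs}. It needs no general existence theorem for population
games and no restriction on the curing rate.

\section{Equilibria under True and Perceived Probabilities}

Let $\xv^w$ be the PNE for the weighting function $w$, and let $\xv^t$ be the
PNE for true expectation minimizers at the same cost $c$. We compare them
entrywise; on threshold states, this is the order $\preceq$ of \cite{hs}.

\begin{proposition}\label{prop:compare}
If $c\ge w(c)$, then $\xv^t\le\xv^w$. If $c\le w(c)$, then $\xv^w\le\xv^t$.
\end{proposition}

\begin{IEEEproof}
Both factors in \eqref{eq:B} are nondecreasing in $\tau$, and the first is
positive. Hence $\max\{0,B_d\}$ and $x_d^*$ are nondecreasing in $\tau$. By
\eqref{eq:tau}, $\tau$ increases with $w^{-1}(c)$. Finally, $w^{-1}(c)-c$ has the
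sign of $c-w(c)$.
\end{IEEEproof}

This is the comparison result of \cite[Section~V]{hs}. An inverse S-shaped $w$
has $w(c)<c$ for large $c$ and $w(c)>c$ for small $c$. Misperception therefore
weakly lowers vaccination at high costs and weakly raises it at low costs, for
every degree distribution.

\section{Conclusion}

We proved the threshold theorem for the DBMF approximation by reducing it to a
pair of logistic inequalities. The same computation covers the subcritical,
critical and endemic regimes, and it gives explicit rates in each. We also showed
that the equilibrium conditions of the vaccination game are affine in the social
state. Solving them gave a formula for the equilibrium, from which the effect of
probability weighting can be read off.

\begin{thebibliography}{99}

\bibitem{psv} R. Pastor-Satorras and A. Vespignani, ``Epidemic spreading in
scale-free networks,'' \emph{Phys. Rev. Lett.}, vol.~86, 2001.

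\bibitem{hs} A. R. Hota and S. Sundaram, ``Game-theoretic vaccination against
networked SIS epidemics and impacts of human decision-making,''
arXiv:1703.08750.

\bibitem{la} R. J. La, ``Interdependent security with strategic agents and
cascades of infection,'' \emph{IEEE/ACM Trans. Netw.}, vol.~24, 2016.

\bibitem{traj} S. Trajanovski, Y. Hayel, E. Altman, H. Wang, and
P. Van Mieghem, ``Decentralized protection strategies against SIS epidemics in
networks,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~2, 2015.

\bibitem{ly} A. Lajmanovich and J. A. Yorke, ``A deterministic model for
gonorrhea in a nonhomogeneous population,'' \emph{Math. Biosci.}, vol.~28, 1976.

\bibitem{fall} A. Fall, A. Iggidr, G. Sallet, and J. J. Tewa, ``Epidemiological
models and Lyapunov functions,'' \emph{Math. Model. Nat. Phenom.}, vol.~2, 2007.

\bibitem{kbg} A. Khanafer, T. Ba\c{s}ar, and B. Gharesifard, ``Stability of
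epidemic models over directed graphs: A positive systems approach,''
\emph{Automatica}, vol.~74, 2016.

\bibitem{mei} W. Mei, S. Mohagheghi, S. Zampieri, and F. Bullo, ``On the
dynamics of deterministic epidemic propagation over networks,''
arXiv:1701.03137.

\bibitem{liu} J. Liu, P. E. Par\'e, A. Nedi\'c, C. Y. Tang, C. L. Beck, and
T. Ba\c{s}ar, ``On the analysis of a continuous-time bi-virus model,''
arXiv:1603.04098.

\bibitem{don} A. d'Onofrio, ``A note on the global behaviour of the
network-based SIS epidemic model,'' \emph{Nonlinear Anal. Real World Appl.},
vol.~9, 2008.

\bibitem{wd} L. Wang and G.-Z. Dai, ``Global stability of virus spreading in
complex heterogeneous networks,'' \emph{SIAM J. Appl. Math.}, vol.~68, 2008.

\bibitem{smith} H. L. Smith, \emph{Monotone Dynamical Systems}. American
Mathematical Society, 1995.

\bibitem{gls} H. Guo, M. Y. Li, and Z. Shuai, ``A graph-theoretic approach to
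the method of global Lyapunov functions,'' \emph{Proc. Amer. Math. Soc.},
vol.~136, 2008.

\bibitem{chen} S. Chen, M. Small, Y. Tao, and X. Fu, ``Transmission dynamics of
an SIS model with age structure on heterogeneous networks,'' arXiv:1603.00122.

\bibitem{cvb} P. Cisneros-Velarde and F. Bullo, ``Multi-group SIS epidemics with
simplicial and higher-order interactions,'' arXiv:2005.11404.

\bibitem{moreau} L. Moreau, ``Stability of continuous-time distributed consensus
algorithms,'' in \emph{Proc. IEEE Conf. Decision and Control}, 2004.

\bibitem{kt} D. Kahneman and A. Tversky, ``Prospect theory: An analysis of
decision under risk,'' \emph{Econometrica}, vol.~47, 1979.

\end{thebibliography}

\appendix[Proof of Theorem~\ref{thm:main}]

We first check that solutions stay in the cube. By \eqref{eq:dbmf},
\[
\dot\theta=\theta\Big(\sum_i i\,\hat q_i(1-p_i)-\delta\Big),
\]
so $\theta$ is either always zero or always positive. If $\theta(0)=0$, then
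$p(t)=e^{-\delta t}p(0)$. If $\theta(0)>0$, then $\dot p_d>0$ whenever $p_d=0$
and $\dot p_d<0$ whenever $p_d=1$, so $0<p_d(t)<1$ for all $d$ and $t>0$. In both
cases the solution exists for all $t\ge0$, and positive entries remain positive.

Now put $y_d:=(\delta+dv)p_d/d$, and define
\[
M:=\max\{v,\max_d y_d\},\qquad L:=\min\{v,\min_d y_d\}.
\]
As extrema of finitely many smooth functions of $t$, these are locally Lipschitz.
They are therefore absolutely continuous, and inequalities for their derivatives
that hold almost everywhere can be integrated.

\begin{lemma}\label{lem:logistic}
For every value of $R$ and almost every $t>0$,
\[
\dot M\le M(v-M),\qquad \dot L\ge L(v-L).
\]
\end{lemma}

\begin{IEEEproof}
Let $b_d:=(\delta+dv)(1-p_d)\ge0$, and note that $b_d=\delta+d(v-y_d)$. Then
\eqref{eq:dbmf} becomes
\begin{equation}\label{eq:key}
\dot y_d=b_d\theta-\delta y_d=b_d(\theta-y_d)+d\,y_d(v-y_d).
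\end{equation}
Moreover,
\[
\theta=\sum_i\frac{i\,\hat q_i}{\delta+iv}\,y_i+(1-H(v))\,v,
\]
because $H(v)=1$ or $v=0$. Since $H(v)\le1$, this is a convex combination of the
$y_i$ and $v$. Hence $L\le\theta\le M$.

Fix $t>0$ at which $M$ is differentiable. Any of the functions $v$, $y_d$ that
equals $M$ at $t$ touches $M$ from below, and so has the same derivative there.
If $M=v$, then $\dot M=0=M(v-M)$. Otherwise $M=y_d>v$ for some $d$, and
\eqref{eq:key} gives
\[
\dot M\le d\,M(v-M)\le M(v-M).
\]
In the same way, either $L=v$ and $\dot L=0$, or $L=y_d<v$ and
$\dot L\ge d\,L(v-L)\ge L(v-L)$.
\end{IEEEproof}

\noindent\textbf{Case 1: $R\le1$.} Here $v=0$ and $M=\delta a$. We may assume
$p(0)\ne0$, so that $M>0$. Lemma~\ref{lem:logistic} gives $(1/M)'\ge1$, which
integrates to \eqref{eq:sub}. Thus $a(t)\le a(0)$ and $a(t)\to0$, which is global
asymptotic stability.

\smallskip
\noindent\textbf{Case 2: $R>1$.} Here $v/y_d=p_d^*/p_d$. Suppose that all entries
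of $p(0)$ are positive, so that $L>0$. Lemma~\ref{lem:logistic} gives
\[
\Big(\frac vL-1\Big)'\le-v\Big(\frac vL-1\Big),\quad
\Big(1-\frac vM\Big)'\le-v\Big(1-\frac vM\Big).
\]
The larger of $v/L-1$ and $1-v/M$ is $\max_d|p_d^*/p_d-1|$, so
\eqref{eq:super} follows. Since $p_d(t)\le1$, it implies
\[
\|p(t)-p^*\|_\infty\le
\frac{e^{-vt}}{\min_d p_d(0)}\,\|p(0)-p^*\|_\infty.
\]
The denominator is bounded away from zero for $p(0)$ near $p^*$, so $p^*$ is
locally exponentially stable. If $\theta(0)>0$, then all entries of $p(1)$ are
positive, and the same estimate started at time $1$ gives $p(t)\to p^*$. If
$\theta(0)=0$, we saw that $p(t)\to0$. Finally, $0$ is unstable because the
solution starting at $\epsilon p^*$ tends to $p^*\ne0$ for every
$\epsilon\in(0,1)$. \hfill\IEEEQED

\end{document}
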